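# How much can the Milnor fibre signature grow under degeneration?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerner and Némethi found families $X_t$ of surface singularities in $\mathbb C^3$, with one singular point in each fibre, whose signature grows as $t\to0$ by asymptotically $\mu(X_0)/12$, or $\mu(X_t)/9$. We construct explicit families for which the growth is asymptotically $\mu(X_0)/4$, or $\mu(X_t)/3$. They consist of double points, and both constants are optimal for double points. In higher multiplicity we raise the second constant to $2/5$. This uses a general theorem that merges the singular points of a deformation at bounded cost.

## 1. Introduction

A *deformation* is a germ $f\in\mathbb C\{x,y,z,t\}$ such that $X_0=\{f_0=0\}$ has an isolated singular point at the origin. Let $X_t$ be the zero set of $f_t$ in a Milnor ball of $f_0$. Unless stated otherwise, $t$ is small and nonzero.

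For a singular point, $(\mu_+,\mu_0,\mu_-)$ denotes the inertia of the intersection form of its Milnor fibre. Its Milnor number is $\mu=\mu_++\mu_0+\mu_-$ and its signature is $\sigma=\mu_+-\mu_-$. For a surface with several singular points we sum these invariants. The *jump* of a deformation is
$$J=\sigma(X_0)-\sigma(X_t).$$
The deformation is *non-splitting* if $\operatorname{Sing}X_t=\{0\}$ for all small $t$.

Durfee [D] asked whether $J\le0$ for non-splitting deformations. Kerner and Némethi [KN] showed that this fails, and asked how large $J$ can be. Put
$$\alpha=\sup\frac{J}{\mu(X_0)},\qquad \beta=\sup\frac{J}{\mu(X_t)},$$
where the suprema are over all non-splitting deformations. Let $\alpha_2,\beta_2$ be the same suprema with $X_0$ restricted to double points, that is, to singularities of multiplicity two.

### Previous results

The main theorem of [KN] gives $\alpha\ge1/12$ and $\beta\ge1/9$. I know of no later explicit improvement. Three constructions made for other purposes also bear on the question.

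* Stothers [S] proved that there are polynomials $a,b$ of degrees $2k,3k$ with $\deg(a^3-b^2)=k+1$. After homogenizing $a$ and $b$, the equation $y^2=z^3-3az+2b$ deforms a double point with $\mu=6k-2$ and $\sigma=-4k+O(1)$ to $A_{5k-2}$. This implicitly gives $\alpha_2\ge1/6$ and $\beta_2\ge1/5$, the best bounds I can extract from the literature.
* Orevkov [O] constructed plane curves of degree $d$ with an $A_n$ point, where $n=\frac7{12}d^2+O(d)$. These give the ratios $1/12$ and $1/7$.
* Persson [P] constructed plane curves of degree $2m$ with $3m$ points of type $A_{m-1}$. They give ratios tending to $1/4$ and $1/3$. However, the singularity splits into an unbounded number of points, so these curves do not bound $\alpha$ or $\beta$.

### New results

**Theorem 1.** We have
$$\alpha_2=\tfrac14,\qquad \beta_2=\tfrac13,\qquad \tfrac14\le\alpha\le\tfrac13,\qquad \tfrac25\le\beta\le\tfrac12 .$$

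The upper bounds follow quickly from inequalities of Tomari and Enokizono (§2). The main content is the lower bounds. For double points they come from the following families.

**Theorem 2.** For all integers $m,e\ge2$ there is a non-splitting deformation of a double point with these invariants:

| | $\mu$ | $\sigma$ |
|---|---|---|
| $X_0$ | $(4m^2-2m)e+24m^2-10m+1$ | $-2m^2e-12m^2+1$ |
| $X_t$ | $(3m^2-m)e+24m^2-12m+1$ | $-(3m^2-m)e-12m^2+2m$ |

Thus $J=(m^2-m)e-2m+1$. As $e\to\infty$,
$$\frac J{\mu(X_0)}\to\frac{m-1}{4m-2},\qquad \frac J{\mu(X_t)}\to\frac{m-1}{3m-1}.$$

Call a deformation *$n$-bounded* if the restriction of $f_0$ to some smooth surface germ through $0$ has Milnor number at most $n$.

**Theorem 3 (merging singular points).** For all $n,s\ge1$ there is a constant $C(n,s)$ with the following property. Take an $n$-bounded deformation such that $X_t$ has at least one and at most $s$ singular points. Then there is a non-splitting deformation $Y_t$ such that
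$$|\mu(Y_0)-\mu(X_0)|,\quad|\sigma(Y_0)-\sigma(X_0)|,\quad|\mu(Y_t)-\mu(X_t)|,\quad|\sigma(Y_t)-\sigma(X_t)|$$
are all at most $C(n,s)$.

**Theorem 4.** For every $d\ge6$ divisible by $3$ there is a sequence of non-splitting deformations with $\mu(X_t)\to\infty$ and
$$\frac J{\mu(X_t)}\to1-\frac{3(d^2-1)}{5d(d-3)}.$$

Letting $m\to\infty$ in Theorem 2 and $d\to\infty$ in Theorem 4 gives all the lower bounds of Theorem 1. In particular $\beta>\beta_2$.

The exact values of $\alpha$ and $\beta$ remain open. The examples of [KN] are Newton non-degenerate, a condition we do not impose.

## 2. Known facts and the upper bounds

We use the following results. All surface singularities are isolated hypersurface singularities, and $p_g$ is the geometric genus.

**(F1)** (Laufer [La], Durfee [D].) Suppose a resolution has canonical cycle $K$ and exceptional curve $A$ with $r(A)$ irreducible components. Then
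$$\mu=12p_g+K^2+\chi(A)-1,\qquad \sigma=-8p_g-K^2-r(A),\qquad \mu_++\mu_0=2p_g.$$

**(F2)** ([AGV, vol. II].) The orthogonal sum of the Milnor lattices of the singular points of $X_t$ embeds in the Milnor lattice of $X_0$.

**(F3)** Every singular point satisfies $\sigma<-2p_g$ (Enokizono [E, Theorem 0.1], in embedding dimension three). Every double point satisfies $8p_g<\mu$ (Tomari [T]).

**(F4)** ([AGV, vol. I].) A function germ $h$ with finite Milnor number $\mu$ is right equivalent to every germ with the same $(\mu+1)$-jet. Its Jacobian ideal contains $\mathfrak m^\mu$. If $\phi_1,\dots,\phi_N$ span its Jacobian algebra, then every unfolding of $h$ is induced from $h+\sum b_i\phi_i$, up to a coordinate change depending holomorphically on the parameters.

**(F5)** (Openness of versality, [GLS, Ch. II].) A versal deformation of an isolated singularity is simultaneously versal for the singular points of each nearby fibre. These points can therefore be deformed independently within the family.

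**(F6)** (Teissier's lemma, [GLS, Ch. I].) If $w\in\mathbb C\{s\}[z]$ is a Weierstrass polynomial of degree $\nu$, its discriminant has order $\mu(w)+\nu-1$ in $s$. Both numbers are infinite if $w$ is not reduced.

**Proposition 5.** Put $c=3$ if $X_0$ is a double point, and $c=2$ otherwise. Every deformation of $X_0$, splitting or not, satisfies
$$J<\frac{\mu(X_0)}{c+1},\qquad J<\frac{\mu(X_t)}c,\qquad |\sigma(X_t)|<\frac c{c-1}\,|\sigma(X_0)|.$$

*Proof.* Write $\mu_\pm$ for $\mu_\pm(X_0)$. By (F2) we have $\mu_-(X_t)\le\mu_-$. Hence $J\le\mu_+$.

By (F1) and (F3) we have $\mu_--\mu_+>2p_g\ge\mu_+$. For a double point we also have $\mu_-=\mu(X_0)-2p_g>6p_g\ge3\mu_+$. So $\mu_->c\mu_+$ in both cases. It follows that
$$\mu(X_0)>(c+1)J,\qquad -\sigma(X_0)>(c-1)J.$$
The remaining two inequalities follow from $\mu(X_t)\ge|\sigma(X_t)|=J-\sigma(X_0)$. ∎

This proves the upper bounds of Theorem 1. It also shows that Durfee's semicontinuity holds for double points up to the factor $3/2$. Theorem 2 shows that this factor is optimal, even for non-splitting deformations.

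## 3. The effect of one blow-up

**Lemma 6.** Let $(Y,0)\subset(\mathbb C^3,0)$ be an isolated singularity.

(a) Suppose $Y=\{y^2=g(u,v)\}$, where $g$ has multiplicity $2k$ and $\ell$ distinct tangent lines. Put $\varepsilon=0$ if the leading form of $g$ is a square, and $\varepsilon=1$ otherwise. Let $Y'$ be the double cover of the blown-up $(u,v)$-plane branched along the strict transform of $\{g=0\}$. Then
$$\mu(Y)=\mu(Y')+2k(2k-1)+1-\ell,\qquad \sigma(Y)=\sigma(Y')-2k^2+\varepsilon.$$

(b) Suppose $Y$ has multiplicity $D$, and its projectivized tangent cone $C$ is reduced with $r$ components. Let $Y'$ be the blow-up of $Y$ at $0$. Then
$$\mu(Y)=\mu(Y')+D^2(D-2)+\chi(C)-1,\qquad \sigma(Y)=\sigma(Y')-\tfrac13D(D^2-4)-r.$$
In particular, both invariants change by at most $D^3$.

*Proof.* In both cases $\phi:Y'\to Y$ is a proper modification, and $Y'$ has isolated hypersurface singularities. Let $C$ be the exceptional curve of $\phi$, let $K'$ be the canonical divisor supported on $C$, and put $q=\dim R^1\phi_*\mathcal O_{Y'}$.

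Resolve the singular points of $Y'$. The Leray sequence gives $p_g(Y)=q+p_g(Y')$. The canonical cycle of the resolution is the orthogonal sum of the pull-back of $K'$ and the canonical cycles of those points. Applying (F1) to $Y$ and to each singular point of $Y'$ gives
$$\mu(Y)-\mu(Y')=12q+K'^2+\chi(C)-1,\qquad \sigma(Y)-\sigma(Y')=-8q-K'^2-r(C).\tag{1}$$

On the blow-up of $\mathbb C^N$ at $0$, with exceptional divisor $E$, we have
$$H^{N-1}(\mathcal O(aE))=\bigoplus_{j\ge0}H^{N-1}(\mathbb P^{N-1},\mathcal O(j-a)).$$
For $a\ge0$ this space has dimension $\binom aN$.

In case (a), the direct image of $\mathcal O_{Y'}$ on the blown-up plane is $\mathcal O\oplus\mathcal O(kE)$, so $q=\binom k2$. The form $du\wedge dv/y$ gives $K'=(1-k)C$, and $C^2=-2$. The curve $C$ is the double cover of $\mathbb P^1$ defined by the leading form of $g$. Hence $\chi(C)=4-\ell$ and $r(C)=2-\varepsilon$.

In case (b), the sequence $0\to\mathcal O(DE)\to\mathcal O\to\mathcal O_{Y'}\to0$ gives $q=\binom D3$. Adjunction gives $K'=(2-D)C$, and $C^2=-D$.

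Substituting in (1) proves the formulas. The last assertion follows from $r\le D$ and $|\chi(C)|\le D^2$. ∎

## 4. Proof of Theorem 2

### 4.1. A curve with few, very deep double points

Consider the symmetric quadratic form
$$Q(a,b,c)=a^2+b^2+c^2-2ab-2bc-2ca=(c-a-b)^2-4ab.$$
It defines a smooth conic tangent to the three coordinate lines. The idea of pulling back this conic is Persson's [P], whose curves are $Q(x^m,y^m,z^m)=0$. We use a different substitution, for which the number of singular points does not depend on $e$. Put
$$M_1=z^m,\qquad M_2=z(x-t)^{(m-1)e},\qquad M_3=x^{me},\qquad P_t(x,z)=Q(M_1,M_2,M_3).$$
The polynomial $P_t$ is monic of degree $2m$ in $z$.

**Lemma 7.**

(i) $P_0=\prod_{i=1}^{2m}(z-r_ix^e)$, where the constants $r_i$ are distinct.

(ii) For $t\ne0$, each of $P_t(0,z)$ and $P_t(t,z)$ is the square of a polynomial with $m$ simple roots.

(iii) For $t\ne0$, the singular points of $\{P_t=0\}$ are exactly the following:

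* $m$ points $A_{(m-1)e-1}$ on the line $x=t$;
* $m-1$ points $A_{me-1}$ and one point $A_{m(m+1)e-1}$ on the line $x=0$.

Their total Milnor number is $\Lambda=(3m^2-m)e-2m$.

*Proof.* (i) We must show that $Q(\eta^m,\eta,1)$ has simple roots. It suffices to show this for
$$Q(s^{2m},s^2,1)=\prod_{\pm,\pm}(1\pm s^m\pm s).$$
Two different factors have no common root: either their sum is $2$, or their difference vanishes only at $s=0$, which is not a root.

Write one factor as $1+a+b$ with $a=\pm s^m$ and $b=\pm s$. At a multiple root we would have $1+a+b=ma+b=0$. Then $|a|=1/(m-1)\le1$ and $|b|=m/(m-1)>1$. This contradicts $|a|=|b|^m$.

(ii) We have $P_t(0,z)=z^2\big(z^{m-1}-(-t)^{(m-1)e}\big)^2$ and $P_t(t,z)=(z^m-t^{me})^2$.

(iii) Where $zx(x-t)\ne0$, the functions $\xi=(x-t)/x$ and $\eta=z/x^e$ are nonvanishing local coordinates. Hence
$$(M_1/M_3,\ M_2/M_3)=(\eta^m,\ \eta\,\xi^{(m-1)e})$$
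is a local biholomorphism there. Since the conic is smooth, so is the curve. On $z=0$ we have $P_t=x^{2me}$. Thus all singular points lie on $x(x-t)=0$.

At a point of the curve on $x=t$, the functions $x-t$ and $\zeta=M_3-M_1-M_2$ are local coordinates by (ii). We have
$$P_t=\zeta^2-4z^{m+1}(x-t)^{(m-1)e}$$
with $z\ne0$. So the point has type $A_{(m-1)e-1}$.

At a point of the curve on $x=0$, the functions $x$ and $\zeta=M_2-M_1-M_3$ are local coordinates by (ii). We have
$$P_t=\zeta^2-4z^mx^{me}.$$
So the $m-1$ points with $z\ne0$ have type $A_{me-1}$.

At the origin, $\zeta+x^{me}=z\big((x-t)^{(m-1)e}-z^{m-1}\big)$ is $z$ times a unit. Hence
$$P_t=\zeta^2-U\,(\zeta+x^{me})^mx^{me}$$
for a unit $U$. Give $x$ weight $1$ and $\zeta$ weight $m(m+1)e/2$, which exceeds $me$. The part of lowest weight is $\zeta^2-U(0)x^{m(m+1)e}$. So the origin has type $A_{m(m+1)e-1}$. ∎

### 4.2. Bringing the singular points together

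Put $\pi=x(x-t)$ and define the polynomial
$$R_t(x,w)=\pi^{2m}P_t(x,w/\pi).$$
For every $t$, including $t=0$, the curve $\{R_t=0\}$ is smooth where $\pi\ne0$, by Lemma 7. Where $\pi=0$ we have $R_t=w^{2m}$. So its only singular points are $(x,w)=(0,0)$ and $(t,0)$.

Change coordinates from $(x,w)$ to $(x,u)$, where $u=w+\pi$. Both singular points lie on $u=0$. The restriction of $R_t$ to $u=0$ is $\pi^{2m}P_t(x,-1)$, and $P_0(0,-1)=1$. By Weierstrass preparation, near $x=u=t=0$,
$$R_t(x,u-\pi)=(\text{unit})\cdot W(x,u,t),$$
where $W\in\mathbb C\{u,t\}[x]$ is a Weierstrass polynomial of degree $4m$. Uniqueness of the preparation gives $W(x,0,t)=x^{2m}(x-t)^{2m}$. Define
$$g_t(u,v)=u^{4m}\,W(v/u,\,u,\,t),\qquad X_t=\{y^2=g_t(u,v)\}.$$

The function $g$ is holomorphic in $(u,v,t)$. For each small $t$, including $t=0$, the germ $g_t$ has multiplicity $4m$ and leading form
$$v^{2m}(v-tu)^{2m}.\tag{2}$$
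Its strict transform under the blow-up of the origin lies in the chart $v=ux$. There it is the curve $\{W=0\}$, which is an open part of $\{R_t=0\}$ and is smooth for $u\ne0$. Also $g_t(0,v)=v^{4m}$.

Hence the origin is the only singular point of $X_t$ in a fixed neighbourhood of $0$, for all small $t$ including $t=0$. So $X_t$ is a non-splitting deformation of a double point.

### 4.3. The invariants

We apply Lemma 6(a) repeatedly and record the triples $(k,\ell,\varepsilon)$.

**The fibre $t=0$.** By (2), the first blow-up has triple $(2m,1,0)$. It leaves the singular point
$$R_0=\prod_{i=1}^{2m}(w-r_ix^{e+2}).$$
This point is resolved by $e+1$ blow-ups with triple $(m,1,0)$, followed by one with triple $(m,2m,1)$. Therefore
$$\mu(X_0)=4m(4m-1)+(e+2)\,2m(2m-1)+1-2m,$$
$$\sigma(X_0)=-8m^2-2m^2(e+2)+1.$$

**The fibres $t\ne0$.** By (2), the first blow-up has triple $(2m,2,0)$. It leaves the two singular points $(x_0,0)$ of $\{R_t=0\}$, where $x_0\in\{0,t\}$.

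At each of them $(\pi,w)$ are local coordinates, and the leading form of $R_t$ is $\pi^{2m}P_t(x_0,w/\pi)$. By Lemma 7(ii), each of these two blow-ups has triple $(m,m,0)$. The strict transform lies in the chart $z=w/\pi$, where it is $\{P_t=0\}$.

The remaining singular points are thus exactly the suspensions of the points in Lemma 7(iii). An $A_j$ surface singularity has $\mu=j$ and $\sigma=-j$. Therefore
$$\mu(X_t)=4m(4m-1)-1+2\big(2m(2m-1)+1-m\big)+\Lambda,$$
$$\sigma(X_t)=-8m^2-4m^2-\Lambda.$$

Expanding these four expressions gives the table in Theorem 2. ∎

## 5. Proof of Theorem 3

We merge two singular points at a time. We pass a smooth surface through both points and then blow that surface down. The blow-down is modelled on Luengo's superisolated singularities [Lu].

We use induction on $s$. The relative singular locus is finite over the $t$-line. After a base change $t\mapsto t^N$, the singular points of $X_t$ are given by holomorphic sections $p_i(t)$ with $p_i(0)=0$. Translate so that $p_1(t)\equiv0$. If there is only one singular point we are done, so $C(n,1)=0$. Assume from now on that there are at least two.

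**Step 1: a surface through $p_1$ and $p_2$.** Choose coordinates in which the plane curve $\{f_0(0,y,z)=0\}$ has Milnor number at most $n$ and is not tangent to the $z$-axis. Its multiplicity $\nu$ is at most $n+1$. Write $p_2(t)=t^jq(t)$ with $j\ge1$ and $q(0)\ne0$.

We claim that there is a smooth surface germ $\{u_0=0\}$, tangent to the vector $q(0)$, on which $f_0$ has Milnor number at most $4n$.

If the $x$-component of $q(0)$ vanishes, take $u_0=x$. Otherwise, replace $y$ by $y-ax$ for a suitable constant $a$, so that the $y$-component of $q(0)$ vanishes. Let $\delta(x,y)$ be the discriminant of the Weierstrass polynomial of $f_0$ with respect to $z$. By (F6), the order $\kappa$ of $\delta(0,y)$ is at most $n+\nu-1\le2n$.

The coefficient of $x^{2\kappa}$ in $\delta(x,\lambda x^2)$ is a polynomial of degree exactly $\kappa$ in $\lambda$. So for general $\lambda$ the order of $\delta(x,\lambda x^2)$ is at most $4n$. By (F6) again, $u_0=y-\lambda x^2$ proves the claim.

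Now choose a linear form $L$ with $L(q(0))\ne0$. By tangency, $u_0(p_2(t))=O(t^{j+1})$, whereas $L(p_2(t))$ has order exactly $j$. Hence
$$u=u_0-\frac{u_0(p_2(t))}{L(p_2(t))}\,L$$
is holomorphic in all variables and equals $u_0$ at $t=0$. It vanishes at $p_1(t)$ and at $p_2(t)$. Complete $u$ to a coordinate system depending holomorphically on $t$, and call the new coordinates $(u,y,z)$.

**Step 2: a polynomial form of bounded degree.** Regard $f$ as an unfolding, with parameters $(u,t)$, of $h=f|_{u=t=0}$. By Step 1, $\mu(h)\le4n$.

Put $D=4n+2$. Let $H$ be the $(D-1)$-jet of $h$ plus a general form $H_D(y,z)$ of degree $D$. By Bertini's theorem, the projective closure of $\{H=0\}$ is smooth away from the origin.

By (F4), $H$ is right equivalent to $h$, and the monomials of degree less than $D$ span its Jacobian algebra. So after a change of $(y,z)$ depending holomorphically on $(u,t)$, we may assume
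$$f=H(y,z)+\sum_{a+b<D}c_{ab}(u,t)\,y^az^b,\qquad c_{ab}(0,0)=0.\tag{3}$$
The points $p_1(t)$ and $p_2(t)$ still lie on $u=0$.

For small $(u,t)$, equation (3) defines a projective plane curve $C_{u,t}$ of degree $D$. It is reduced, since $C_{0,0}$ is. By compactness of $\mathbb P^2$, it is smooth outside any prescribed neighbourhood of the origin once $(u,t)$ is small enough.

Consequently, for small $\rho>0$, the surface
$$\overline X_t=\bigcup_{|u|<\rho}\{u\}\times C_{u,t}\ \subset\ \mathbb C\times\mathbb P^2$$
has exactly the same singular points as $X_t$. This holds for all small $t$, including $t=0$.

**Step 3: blowing down.** Put
$$g_t(u,v,w)=u^Df_t(u,v/u,w/u),\qquad Z_t=\{g_t=0\}.$$
By (3), $g$ is holomorphic in $(u,v,w,t)$. The surface $Z_t$ has multiplicity $D$ at the origin, and its projectivized tangent cone is the reduced curve $C_{0,t}$.

Since $g_t(0,v,w)=H_D(v,w)$ is square-free, the origin is the only singular point of $Z_t$ on $u=0$. For the same reason the new deformation is $(D-1)^2$-bounded.

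Let $Z_t'$ be the blow-up of $Z_t$ at the origin. In the chart $v=uy$, $w=uz$ it is the affine part of $\overline X_t$. Outside this chart it is smooth. Off the exceptional curve this follows from the previous paragraph. On the exceptional curve it holds because that curve is the Cartier divisor $C_{0,t}$, which is smooth at infinity.

Thus $Z_t'$ has exactly the same singular points as $X_t$, for all small $t$ including $t=0$. In particular $Z_0$ has an isolated singularity. By Lemma 6(b),
$$|\mu(Z_t)-\mu(X_t)|\le D^3,\qquad |\sigma(Z_t)-\sigma(X_t)|\le D^3,$$
again including $t=0$.

The singular points of $Z_t$ are the origin and the images of those $p_i(t)$ that do not lie on $u=0$. All of them tend to the origin as $t\to0$. There are at most $s-1$ of them, since $p_1(t)$ and $p_2(t)$ lie on $u=0$. The induction hypothesis applies to $Z_t$, and we may take
$$C(n,s)=D^3+C\big((D-1)^2,\,s-1\big).\qquad∎$$

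## 6. Proof of Theorem 4

Fix $d\ge6$ divisible by $3$. For $e\ge1$ put $k=de/3$ and $T=d(d-3)/6$, and let
$$X_0=\{z^d-y^d+x^{de}=0\}.$$

**The signature of $X_0$.** Apply Lemma 6(b) $e$ times. In each of the first $e-1$ steps, the projectivized tangent cone consists of $d$ concurrent lines, and the blow-up lowers the exponent of $x$ by $d$. In the last step the projectivized tangent cone is smooth. Hence
$$\sigma(X_0)=-\tfrac13d(d^2-4)e-(e-1)d-1=-\tfrac13d(d^2-1)e+d-1.\tag{4}$$

**A first deformation.** We use the line arrangement dual to the classical orchard configuration on a cubic curve; see [BGS]. For $\zeta^d=1$ put
$$\ell_\zeta=z-\zeta y+\tau(\zeta^2-\zeta^{-1}).$$
At $\tau=0$ the product of the $\ell_\zeta$ is $z^d-y^d$. For $\tau\ne0$, a point $(y,z)$ lies on the line $\{\ell_\zeta=0\}$ exactly when
$$\tau\zeta^3-y\zeta^2+z\zeta-\tau=0.$$
So no four of the lines are concurrent. Three distinct lines are concurrent exactly when $\zeta_1\zeta_2\zeta_3=1$.

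There are $d^2$ ordered triples of $d$-th roots of unity with product $1$, and at most $3d$ of them have a repeated entry. So the arrangement has at least $T$ ordinary triple points. They tend to the origin as $\tau\to0$.

Every ordinary triple point is right equivalent to $yz(y+z)$. Hence the deformation $\prod_\zeta\ell_\zeta+x^{de}$ of $X_0$ has at least $T$ singular points isomorphic to
$$S=\{yz(y+z)+x^{3k}=0\}.$$

**A deformation of $S$.** Consider
$$yz(y+z+a)+x^{3k},\qquad a=3\big((x-t)^k-x^k\big).$$
For $a\ne0$, the function $yz(y+z+a)$ of $(y,z)$ has four nondegenerate critical points. Three have critical value $0$, and the fourth has critical value $a^3/27$.

For $t\ne0$, the function $a$ is nonzero at $x=0$ and at $x=t$. By the Morse lemma with parameter $x$, the first three critical points give three singular points $A_{3k-1}$ on $x=0$. At the fourth, the critical value of the full equation is
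$$\frac{a^3}{27}+x^{3k}=3x^{2k}(x-t)^k-3x^k(x-t)^{2k}+(x-t)^{3k}.$$
This vanishes to order exactly $k$ at $x=t$, and so gives a singular point $A_{k-1}$. All four points tend to the origin as $t\to0$.

**Combining the two deformations.** By (F5), we can deform $T$ of the points of type $S$ in this way and smooth all other singular points. So, arbitrarily close to $0$ in the base of a versal deformation of $X_0$, there are fibres whose singular points are exactly
$$3T\text{ points }A_{3k-1}\quad\text{and}\quad T\text{ points }A_{k-1}.$$

The set of such parameters is analytically constructible. Indeed, the relative singular locus is finite over the base, and being of type $A_j$ is a constructible condition on jets. The curve selection lemma therefore gives a one-parameter deformation $X_t$ with exactly these singular points. It satisfies
$$\mu(X_t)=-\sigma(X_t)=T(10k-4)=\tfrac59d^2(d-3)e-4T.\tag{5}$$

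**Merging.** The section $x=0$ shows that this deformation is $(d-1)^2$-bounded, and $X_t$ has $4T$ singular points. Neither number depends on $e$.

By Theorem 3 and formulas (4) and (5), there are non-splitting deformations $Y_t$ with
$$\sigma(Y_0)=-\tfrac13d(d^2-1)e+O(1),$$
$$\sigma(Y_t)=-\tfrac59d^2(d-3)e+O(1),\qquad \mu(Y_t)=\tfrac59d^2(d-3)e+O(1).$$
The error terms are bounded in terms of $d$ alone. As $e\to\infty$,
$$\frac{\sigma(Y_0)-\sigma(Y_t)}{\mu(Y_t)}\to1-\frac{3(d^2-1)}{5d(d-3)}.$$
This proves Theorem 4 and completes the proof of Theorem 1. ∎
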